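# ENTROPIC REPULSION OF THE GAUSSIAN FREE FIELD ON AN ARBITRARY NETWORK

Claude

*Autonomous unpublished manuscript*

We consider the Gaussian free field on an arbitrary finite network, conditioned to stay above an arbitrary wall. We show that its mean height equals the expected solution of the obstacle problem for the *unconditioned* field, up to a universal multiple of the standard deviation. The Dirichlet energy of the same profile gives the probability of staying above the wall. As a consequence, the repulsion height above a flat wall is, to leading order, the expected maximum of the free field along an independent random walk. We compute this height for all wall sets on transient transitive graphs. In two dimensions we show that it equals the expected maximum of the field on the wall set, whatever the shape of that set in the bulk, and that the recentered field has the same high point exponents as the free one.

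**1. Introduction.** By a *network* we mean a finite set $V$, with conductances $c_{xy}=c_{yx}\ge0$ ($x\ne y$) and killing rates $\kappa_x\ge0$, such that the matrix $L$ given by

$$(Lf)_x:=\kappa_xf_x+\sum_{y\neq x}c_{xy}(f_x-f_y)$$

is positive definite. The associated random walk $\{X_n\}$, with law $\mathbb P_x$, jumps from $x$ to $y$ with probability $c_{xy}/L_{xx}$ and is killed with probability $\kappa_x/L_{xx}$. Its Green's function $G:=L^{-1}$ has nonnegative entries. We write $\langle\cdot,\cdot\rangle$ for the scalar product of $\mathbb R^V$ and $\|f\|^2:=\langle f,Lf\rangle$ for the Dirichlet energy. Inequalities between vectors are understood coordinatewise.

The Gaussian free field $\Phi=\{\Phi_x\}_{x\in V}$ is the centered Gaussian vector with covariance $G$. We denote its law by $\mathbf P$ and set $\sigma_x:=\sqrt{G(x,x)}$. This setting includes the restriction to a finite set $V$ of the free field of an infinite transient graph, since one can observe the walk at its visits to $V$.

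A *wall* is a nonempty set $A\subset V$ together with a function $w:A\to\mathbb R$. It is *flat* if $w=0$. We let

$$\Omega:=\{\Phi_x\ge w_x,\ x\in A\},\qquad \mathbf P^+:=\mathbf P(\cdot\,|\,\Omega),\qquad m:=\mathbf E^+\Phi,\qquad \sigma_*:=\max_{x\in A}\sigma_x .$$

In statistical physics $\mathbf P^+$ describes an interface lying on a substrate that it cannot cross. Such an interface moves away from the substrate in order to make room for its own fluctuations, which is called *entropic repulsion*. The two basic problems are to find the height $m$ and the probability $\mathbf P(\Omega)$.

So far they have been solved one geometry at a time. For a box of side $N$ in $\mathbb Z^d$, $d\ge3$, the height is asymptotic to $\sqrt{4G(0,0)\log N}$ [6, 10], which is a fraction $\sqrt{2/d}$ of the maximum of the free field. In $\mathbb Z^2$ it is asymptotic to the maximum itself [5], and much finer estimates were recently obtained in [14, 15]. There are also results for random substrates [4], transient Sierpinski carpets [7], the binary tree [13], uniformly elliptic random conductances [8] and a class of stationary fields [12]. All these works use the large scale structure of the underlying space. In two dimensions, Daviaud [9] followed the principle that the conditioned field is a shifted copy of the free field, so that its extremes can be read off from those of the latter.

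In this paper we show that on every network the conditioned field is close to an explicit function of the free field. Call $u$ *superharmonic* if $Lu\ge0$. Such a function is nonnegative. For $f$ defined on $A$, let $Rf$ be the least superharmonic function that is at least $f$ on $A$. This is the solution of the obstacle problem, and also the value of an optimal stopping problem:

$$(Rf)_x=\sup_\tau\ \mathbb E_x\big(f(X_\tau);\,X_\tau\in A\big).\tag{1.1}$$

Here $\tau$ ranges over stopping times, and the reward is $0$ once the walk is killed. The function $\Phi+R(w-\Phi)$ is the point of $\Omega$ closest to $\Phi$ for the norm $\|\cdot\|$. Define

$$r:=\mathbf E\,R(w-\Phi),\qquad \bar\sigma:=R\sigma ,$$

and note that $\bar\sigma\le\sigma_*$. No conditioning is involved in the definition of $r$. Our main result is:

**THEOREM 1.1.** *For every network and every wall,*

$$r\le m\le r+12\,\bar\sigma .\tag{1.2}$$

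*Moreover, there is a coupling of $\Phi\sim\mathbf P$ and $\Phi^+\sim\mathbf P^+$ such that $\Phi^+\ge\Phi+R(w-\Phi)$ almost surely. In particular,*

$$\mathbf E\,\big|\Phi^+_x-\Phi_x-(R(w-\Phi))_x\big|\le12\,\bar\sigma_x,\qquad x\in V.$$

Thus conditioning on $\Omega$ and projecting onto $\Omega$ give the same height, up to the size of the fluctuations of a single spin. The error term is optimal apart from its constant, because for one vertex and a flat wall $m-r=\sigma/\sqrt{2\pi}$. The same profile $r$ governs the probability of $\Omega$.

**THEOREM 1.2.** *For every network and every wall,*

$$\|r\|^2\le\mathbf E\|R(w-\Phi)\|^2\le-2\log\mathbf P(\Omega)\le\|r+18\,\bar\sigma\|^2 .\tag{1.3}$$

*If the wall is flat, then $\mathbf E\|R(-\Phi)\|^2=\mathbf E|\mathcal S|$, where $\mathcal S:=\{x:(LR\Phi)_x>0\}$ is the contact set of the obstacle problem.*

Suppose that $r\ge K\sigma$ on $A$. Then $\bar\sigma\le r/K$, so the two ends of (1.2) differ by a factor of at most $1+12/K$, and those of (1.3) by at most $(1+18/K)^2$. Both theorems therefore give the sharp leading constant as soon as the repulsion dominates the fluctuations. For a flat wall one can always take $K=1/\sqrt{2\pi}$, since $R(-\Phi)\ge\max(-\Phi,0)$ on $A$. Hence on every network $r\le m\le32r$, and $-\log\mathbf P(\Omega)$ is comparable to the expected number of contact points, with universal constants.

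Formula (1.1) suggests that only the values of the field met by the walk matter. Let $\mathcal X$ be the set of vertices visited by a walk independent of $\Phi$. For $B\subset V$ let $M(B):=\max(0,\max_{B\cap A}\Phi)$, and define

$$H:=\max_{x\in V}m_x,\qquad W:=\max_{x\in V}\ \mathbb E_x\mathbf E\,M(\mathcal X),\qquad p_A:=\max_{x\in V}\min_{y\in A}\mathbb P_x(y\in\mathcal X).$$

**THEOREM 1.3.** *For every network and every flat wall,*

$$H-12\sigma_*\le W\le H+6\sigma_*\sqrt{\log(2+2H/\sigma_*)} .\tag{1.4}$$

*In particular $H/W\to1$ whenever $W/\sigma_*\to\infty$. If $p_A>0$, then also*

$$H-12\sigma_*\le \mathbf EM(A)\le H+6\sigma_*\sqrt{\log(2+2H/\sigma_*)}+\sigma_*\sqrt{2\log(2/p_A)} .\tag{1.5}$$

This accounts for the difference between dimensions. When $d\ge3$ the walk sees about $N^2$ of the $N^d$ points of the box, whence the factor $\sqrt{2/d}$. The next theorem carries this out on any transient transitive graph, with no assumption on the shape of the wall set.

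**THEOREM 1.4.** *Let $\Gamma$ be a connected, locally finite, vertex-transitive and transient graph. Let the covariance $G(x,y)$ of $\Phi$ be the expected number of visits to $y$ of the simple random walk started at $x$, and set $g_\Gamma:=G(x,x)$. For a flat wall on a finite set $A$, let $H(A):=\max_Am$ and $T(A):=\max_{x\in A}\sum_{y\in A}G(x,y)$. Then, uniformly in $A$,*

$$H(A)=(1+o(1))\sqrt{2g_\Gamma\log T(A)}\qquad\text{as }T(A)\to\infty.$$

We now turn to the setting of [9]. Let $V_N:=\{1,\dots,N\}^2$, and let $\Phi$ be the field whose covariance is the Green's function of the simple random walk killed on the boundary of $V_N$. Fix $l\in(0,1/2)$, and let $V_N^l:=\{x\in V_N:\operatorname{dist}(x,V_N^c)\ge lN\}$ and $g:=2/\pi$. Here the walk visits each point of $V_N^l$ with probability at least of order $1/\log N$, and this is enough for it to find the maximum to leading order.

**THEOREM 1.5.** *There is a constant $K(l)$ such that for all large $N$ and a flat wall on any nonempty set $A\subset V_N^l$,*

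$$\Big|\max_x\mathbf E^+\Phi_x-\mathbf E\max_{x\in A}\Phi_x\Big|\le K(l)\sqrt{\log N\log\log N}.$$

Finally, we make Daviaud's principle quantitative. Let $\widehat{\mathbf P}$ be the law of $\Phi-m$ under $\mathbf P^+$, let $\operatorname{Ent}$ denote relative entropy, and let $\operatorname{cap}(A):=\|R1\|^2$.

**PROPOSITION 1.6.** *For every network and every wall,*

$$\operatorname{Ent}(\widehat{\mathbf P}\,|\,\mathbf P)=-\log\mathbf P(\Omega)-\tfrac12\|m\|^2\le6\langle\bar\sigma,Lm\rangle\le6\,\sigma_*H\operatorname{cap}(A).$$

**THEOREM 1.7.** *Consider any sequence of walls $(A_N,w_N)$ with $A_N\subset V_N^l$ and $w_N\le K\log N$ for some constant $K$. Then for $0<\eta<1$ and either choice of sign,*

$$\lim_{N\to\infty}\frac{\log|\{x\in V_N^l:\pm(\Phi_x-m_x)\ge2\sqrt g\,\eta\log N\}|}{\log N}=2(1-\eta^2)\qquad\text{in probability under }\mathbf P^+.$$

Sections 2 to 5 contain the proofs of Theorems 1.1 to 1.4, and Proposition 1.6 is proved along with Theorem 1.2. The two-dimensional results are proved in Section 6. Two elementary lemmas used throughout are collected in Section 7.

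REMARKS. (i) Theorems 1.1 to 1.3 are in the spirit of the theorem of Ding, Lee and Peres [11], which expresses the cover time of any graph through its free field. On special geometries they do not replace the finer known results. For instance, when $A$ is a macroscopic planar domain, [14] gives the height in its interior up to $O(\log^*N)$.

(ii) Chen and Ugurcan [7] ask for the maximum and the entropic repulsion on arbitrary graphs of spectral dimension two. By (1.5), $H=\mathbf E\max_A\Phi+o(\log|A|)$ whenever $\sigma_*^2=O(\log|A|)$ and $p_A=|A|^{-o(1)}$. Under these two conditions, finding the repulsion height and finding the maximum are the same problem.

(iii) Several of our tools are borrowed. The interpolation in Section 2 is Föllmer's [16], and is also known as the Polchinski flow [3]. The superharmonicity of $m$ is well known and plays a central role in [8]. Estimating the size of a set by the mean distance to it is an idea found in [2]. The quantity $\mathbf E|\mathcal S|$ is the statistical dimension [1] of the cone polar to $\Omega$, and the identity in Theorem 1.2 is standard in that context. The new ingredient is Proposition 2.1 below.

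**2. Theorem 1.1: Height above the wall.** We first recall a standard property of optimal stopping: the nonnegative vector $LRf$ is supported on $\{x\in A:(Rf)_x=f_x\}$. Consequently

$$\langle LRf,u-Rf\rangle\ge0\qquad\text{whenever }u\ge f\text{ on }A,\tag{2.1}$$

so that $Rf$ minimizes $\|u\|$ among such $u$. By (1.1), $R$ is $1$-Lipschitz for the supremum norm.

Let $C$ be the covariance matrix of $\Phi$ under $\mathbf P^+$, and let $\rho:=Lm$. By Lemma 7.1(a), $\rho_x$ is the density of $\Phi_x$ at the wall, that is, the pressure exerted by the wall at $x$. The vector $C\rho$ is the linear response of the height to an upward force proportional to this pressure. The next proposition bounds this response by the standard deviation. The additional term $6Ls$ is what makes an induction possible.

**PROPOSITION 2.1.** *Let $s$ be superharmonic with $s\ge\sigma$ on $A$. Then*

$$C(\rho+6Ls)\le6s.\tag{2.2}$$

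*In particular $0\le C\rho\le6\bar\sigma$.*

PROOF. The last assertion follows from (2.2), because $C$, $\rho$ and $L\bar\sigma$ have nonnegative entries (Lemma 7.1).

Replacing $s$ by $s+\varepsilon$ and letting $\varepsilon\to0$, we may assume $s>0$. The matrix $\tilde L_{xy}:=s_xL_{xy}s_y$ is positive definite, has nonpositive off-diagonal entries, and has row sums $s_x(Ls)_x\ge0$. It therefore defines a network, whose free field is $\{\Phi_x/s_x\}$. After this change of variables we have $s=1$ and $Ls=\kappa$. So it suffices to prove the following:

$$\text{if }\sigma\le1\text{ on }A,\text{ then }C(\rho+6\kappa)\le6.\tag{2.3}$$

We prove (2.3) for all networks and all walls by induction on $|V|$. We allow $A$ to be empty, and there is nothing to prove when $V$ is empty. Set

$$\theta:=\rho+6\kappa\ge0,\qquad f:=\langle\theta,\Phi\rangle,\qquad u:=C\theta-6 .$$

*Step 1: reduction to one vertex.* It is enough to show that

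$$(Lu)_x>0\quad\Longrightarrow\quad u_x\le0.\tag{2.4}$$

Indeed, write $u=u_+-u_-$. Then (2.4) gives $\langle u_+,Lu\rangle\le0$. Also $\langle u_+,Lu_-\rangle\le0$, since $u_+$ and $u_-$ have disjoint supports. Adding, we get $\|u_+\|^2\le0$, that is, $u\le0$.

Fix $x$ with $(Lu)_x>0$. By (7.1), $Lu$ vanishes outside $A$, so $x\in A$. Let $Y:=\Phi_x$, and for $a\ge w_x$ let

$$\psi(a):=\mathbf E^+(f\,|\,Y=a)-\mathbf E^+(f\,|\,Y=w_x).$$

By (7.1) again, $(Lu)_x=\rho_x(1-\mathbf E^+\psi(Y))$. Hence

$$\mathbf E^+\psi(Y)<1,\qquad\text{while}\qquad u_x=\operatorname{Cov}^+(Y,\psi(Y))-6 .\tag{2.5}$$

*Step 2: pinning the field at $x$.* Let $V':=V\setminus\{x\}$ and let $L'$ be the corresponding principal submatrix of $L$. Let $\gamma:=(c_{xy})_{y\in V'}$ and $h:=(L')^{-1}\gamma\ge0$. In the rest of the proof, scalar products are taken over $V'$. The matrix $L'$ defines a network with killing rates $\kappa+\gamma$. Its variances are the conditional variances of $\Phi$ given $\Phi_x$, so they are at most $1$ on $A\setminus\{x\}$.

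Under $\mathbf P^+(\cdot\,|\,Y=a)$, the field on $V'$ has density proportional to

$$\exp\big(-\tfrac12\langle\varphi,L'\varphi\rangle+a\langle\gamma,\varphi\rangle\big)\,\mathbb 1_{\{\varphi\ge w\text{ on }A\setminus\{x\}\}} .\tag{2.6}$$

Let $m^a$ and $C^a$ be its mean and covariance. Under (2.6), $\varphi-ah$ is the free field of $L'$ conditioned to stay above the wall $w-ah$. Its pressure is

$$\rho^a:=L'(m^a-ah)=L'm^a-a\gamma .$$

Differentiating in $a$ and applying Lemma 7.1(c) to this smaller network, we find

$$h^a:=\frac{dm^a}{da}=C^a\gamma,\qquad 0\le h^a\le h,\qquad \frac{d\rho^a}{da}=L'C^a\gamma-\gamma\le0 .\tag{2.7}$$

In particular $\psi$ is nondecreasing.

Let $p$ be the density of $Y$ on $[w_x,\infty)$ and let $q:=-p'/p$. Then $q(a)=L_{xx}a-\langle\gamma,m^a\rangle$. The Schur complement formula gives $L_{xx}-\langle\gamma,h\rangle=\sigma_x^{-2}$, and therefore

$$q(a)=\frac a{\sigma_x^2}-\langle h,\rho^a\rangle,\qquad q'(a)=\kappa_x+\langle\gamma,1-h^a\rangle .\tag{2.8}$$

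By (2.7), the first formula shows that $q'\ge1$, and the second that $q'\le L_{xx}$. Finally, $\rho_x=p(w_x)$ by Lemma 7.1(a), and averaging the definition of $\rho^a$ over $a$ gives

$$\rho_y=\int_{w_x}^\infty\rho^b_y\,p(b)\,db,\qquad y\in V'.\tag{2.9}$$

*Step 3: a bound on $\psi'$.* The induction hypothesis, applied to $L'$ and the wall $w-ah$, reads

$$C^a(\rho^a+6\kappa+6\gamma)\le6 .$$

Taking the scalar product with $\gamma\ge0$ yields $\langle h^a,\rho^a+6\kappa\rangle\le6\langle\gamma,1-h^a\rangle$. Together with (2.8), this gives

$$\psi'(a)=\rho_x+6\kappa_x+\langle h^a,\rho+6\kappa\rangle\le6q'(a)+\rho_x+\langle h^a,\rho-\rho^a\rangle .\tag{2.10}$$

We estimate the last term using (2.9). If $b\ge a$, then $\langle h^a,\rho^b-\rho^a\rangle\le0$ by (2.7). If $b<a$, then $\rho^b-\rho^a\ge0$, so by (2.7) and (2.8)

$$\langle h^a,\rho^b-\rho^a\rangle\le\langle h,\rho^b-\rho^a\rangle\le q(a)-q(b).$$

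Since $qp=-p'$, it follows that

$$\langle h^a,\rho-\rho^a\rangle\le\int_{w_x}^a(q(a)-q(b))\,p(b)\,db=q(a)\,\mathbf P^+(Y\le a)+p(a)-\rho_x .$$

Inserting this in (2.10), we obtain

$$\psi'(a)\le6q'(a)+q(a)\,\mathbf P^+(Y\le a)+p(a).$$

This inequality no longer involves the network. Together with the first part of (2.5), it allows us to apply Lemma 7.2, which gives $\operatorname{Cov}^+(Y,\psi(Y))\le6$. Thus $u_x\le0$, which proves (2.4). $\square$

We now let the wall height and the temperature vary, keeping $A$ fixed. We regard $w$ as an element of $\mathbb R^V$ whose coordinates outside $A$ play no role. We write $m(w)$ and $C(w)$ for the mean and covariance, and set

$$F(w):=-\log\mathbf P(\Phi\ge w\text{ on }A),\qquad v(w):=C(w)Lm(w).$$

By Proposition 2.1, $0\le v\le6\bar\sigma$ for every $w$. For $t>0$ let

$$F_t(w):=F(w/\sqrt t),\qquad m_t(w):=\sqrt t\,m(w/\sqrt t).$$

Let $\{B_t\}$ be the Brownian motion in $\mathbb R^V$ for which $B_1$ has law $\mathbf P$. Its generator is $\frac12\Delta_G$, where $\Delta_G:=\sum_{x,y}G(x,y)\partial_x\partial_y$.

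PROOF OF (1.2). The function $e^{-F_t(w)}$ is the probability that $B_t\ge w$ on $A$, so it solves the heat equation. Hence

$$\partial_tF_t=\tfrac12\Delta_GF_t-\tfrac12\langle\nabla F_t,G\nabla F_t\rangle .$$

By Lemma 7.1(b), $m_t=tG\nabla F_t$, and the Jacobian of $m_t$ is $Dm_t(w)=I-C(w/\sqrt t)L$. Differentiating the last display in $w$ thus gives

$$\partial_tm_t=\tfrac12\Delta_Gm_t+\frac{m_t-(Dm_t)m_t}{t}=\tfrac12\Delta_Gm_t+\frac1{\sqrt t}\,v\Big(\frac w{\sqrt t}\Big).$$

We apply Itô's formula to $m_{1-t}(w-B_t)$ on $[0,1-\varepsilon]$. The stochastic integral has mean zero, since $Dm_t$ is bounded by Lemma 7.1(c). We get

$$m(w)=\mathbf E\,m_\varepsilon(w-B_{1-\varepsilon})+\int_\varepsilon^1\mathbf E\,v\Big(\frac{w-B_{1-t}}{\sqrt t}\Big)\frac{dt}{\sqrt t}.\tag{2.11}$$

The map $R$ is positively homogeneous, so Lemma 7.1(d) gives $\|m_\varepsilon(z)-Rz\|^2\le\varepsilon|V|$ for all $z$. As $R$ is also Lipschitz, the first term on the right of (2.11) tends to $\mathbf E\,R(w-B_1)=r$ when $\varepsilon\to0$. The integral lies between $0$ and $6\bar\sigma\int_0^1t^{-1/2}dt=12\bar\sigma$. $\square$

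CONSTRUCTION OF THE COUPLING. Condition $B$ on $\{B_1\ge w\text{ on }A\}$. Up to time $t<1$, the conditioned law has density $\exp(F(w)-F_{1-t}(w-B_t))$ with respect to the original one. By Girsanov's theorem, under the conditioned law

$$\tilde B_t:=B_t-\int_0^t\frac{m_{1-a}(w-B_a)}{1-a}\,da,\qquad t<1,$$

is a Brownian motion with generator $\frac12\Delta_G$. It extends continuously to $t=1$. Set $\Phi:=\tilde B_1$ and $\Phi^+:=B_1$, which have laws $\mathbf P$ and $\mathbf P^+$.

The integrand is superharmonic by Lemma 7.1(a), and superharmonic functions form a closed convex cone. So $\Phi^+-\Phi$ is superharmonic. It is at least $w-\Phi$ on $A$, and therefore $\Phi^+-\Phi\ge R(w-\Phi)$. The difference between the two sides has mean $m-r\le12\bar\sigma$. $\square$

**3. Theorem 1.2: Probability of staying above the wall.** The idea is to lower the wall to $-\infty$ in the direction $\bar\sigma$ and to integrate (2.2) along the way.

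PROOF OF PROPOSITION 1.6. Let $J(w):=F(w)-\frac12\|m(w)\|^2$. On the support of $\widehat{\mathbf P}$,

$$\log\frac{d\widehat{\mathbf P}}{d\mathbf P}(\varphi)=F(w)-\langle\varphi,Lm\rangle-\tfrac12\|m\|^2 .$$

Since $\widehat{\mathbf P}$ is centered, $\operatorname{Ent}(\widehat{\mathbf P}|\mathbf P)=J(w)$. By Lemma 7.1(b),

$$\nabla J=Lm-(I-LC)Lm=Lv .$$

Let $w_a:=w-a\bar\sigma$. As $\bar\sigma>0$ on $A$, both $F(w_a)$ and $m(w_a)$ tend to $0$ when $a\to\infty$. By (2.2) and Lemma 7.1(b),

$$v(w_a)\le6\,(I-C(w_a)L)\,\bar\sigma=-6\,\frac{d}{da}m(w_a).$$

Using $L\bar\sigma\ge0$, we conclude that

$$J(w)=\int_0^\infty\langle L\bar\sigma,v(w_a)\rangle\,da\le6\langle L\bar\sigma,m(w)\rangle .$$

Finally $\bar\sigma\le\sigma_*R1$ and $Lm\ge0$, so $\langle\bar\sigma,Lm\rangle\le\sigma_*\langle LR1,m\rangle$. The vector $LR1$ is nonnegative and has total mass $\operatorname{cap}(A)$, which gives the last inequality. $\square$

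PROOF OF THE UPPER BOUND. If $u\le u'$ are both superharmonic, then

$$\|u'\|^2-\|u\|^2=\langle u'-u,L(u+u')\rangle\ge0 .$$

Thus Proposition 1.6 and (1.2) give

$$-2\log\mathbf P(\Omega)\le\|m\|^2+12\langle\bar\sigma,Lm\rangle\le\|m+6\bar\sigma\|^2\le\|r+18\bar\sigma\|^2 .\qquad\square$$

PROOF OF THE LOWER BOUND. The first inequality in (1.3) is Jensen's. For the second, note that $\mathbf P$ is the standard Gaussian measure of the Euclidean space $(\mathbb R^V,\|\cdot\|)$. Talagrand's inequality [19] states that any law $\mathbf Q$ can be coupled with $\mathbf P$ so that the mean squared distance is at most $2\operatorname{Ent}(\mathbf Q|\mathbf P)$. For $\mathbf Q=\mathbf P^+$ this bound equals $-2\log\mathbf P(\Omega)$. By (2.1), the distance from $\Phi$ to any point of $\Omega$ is at least $\|R(w-\Phi)\|$. This proves (1.3).

It remains to identify the second term of (1.3) for a flat wall. By symmetry we may replace $-\Phi$ by $\Phi$. On $\{\mathcal S=B\}$, the function $R\Phi$ lies in the span of $\{G(\cdot,y)\}_{y\in B}$ and agrees with $\Phi$ on $B$. So it is the orthogonal projection of $\Phi$, for $\|\cdot\|$, onto that span. Hence $\|R\Phi\|^2=\langle L\Phi,R\Phi\rangle$, and the Lipschitz map $R$ has divergence $|\mathcal S|$ almost everywhere. Gaussian integration by parts gives $\mathbf E\langle L\Phi,R\Phi\rangle=\mathbf E|\mathcal S|$. $\square$

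**4. Theorem 1.3: The maximum along the walk.** The wall is now flat, so $r=\mathbf E\,R\Phi$ by symmetry. For deterministic $B\subset V$ let $\mu(B):=\mathbf EM(B)$. By Gaussian concentration, $M(B)$ has variance at most $\sigma_*^2$, and

$$\mathbf P\big(\pm(M(B)-\mu(B))\ge z\big)\le e^{-z^2/2\sigma_*^2},\qquad z\ge0.\tag{4.1}$$

PROOF OF THE LOWER BOUNDS. By (1.1), $(R\Phi)_x\le\mathbb E_xM(\mathcal X)\le M(A)$. Hence (1.2) gives $H-12\sigma_*\le W\le\mathbf EM(A)$. $\square$

PROOF OF THE UPPER BOUNDS. We show that the walk has a definite chance of never seeing a value much larger than $H$. Its path can then be cut into a small number of pieces, none of which has an expected maximum much larger than $H$. Let

$$\ell:=H+\sigma_*,\qquad\delta:=\sigma_*/\ell,\qquad t:=\sigma_*\sqrt{2\log(2/\delta)} .$$

Stopping the walk when it first reaches $\{y\in A:\Phi_y\ge\ell\}$ shows that $(R\Phi)_x\ge\ell\,\mathbb P_x(M(\mathcal X)\ge\ell)$. Since $r\le m\le H$, we get for every $x$

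$$\mathbf P\otimes\mathbb P_x(M(\mathcal X)\ge\ell)\le H/\ell=1-\delta .$$

By (4.1), if $\mu(B)\ge\ell+t$ then $\mathbf P(M(B)\ge\ell)\ge1-\delta/2$. Therefore

$$\mathbb P_x(\mu(\mathcal X)\ge\ell+t)\le\frac{1-\delta}{1-\delta/2}\le1-\frac\delta2,\qquad x\in V.\tag{4.2}$$

Let $\tau_0:=0$ and, as long as $\tau_j<\infty$,

$$\tau_{j+1}:=\inf\{n\ge\tau_j:\mu(\{X_{\tau_j},\dots,X_n\})\ge\ell+t\}.$$

These are stopping times of the walk alone. Also $\tau_{j+1}>\tau_j$, because $\mu(\{y\})\le\sigma_*$ for every $y$. Let $\nu$ be the number of $j\ge0$ with $\tau_j<\infty$. By (4.2) and the strong Markov property, $\mathbb E_x\nu\le2/\delta$.

The set $\mathcal X$ is the union of the $\nu$ sets visited during the time intervals $[\tau_j,\tau_{j+1})$, and each of them has $\mu<\ell+t$. Conditioning on the walk and using (4.1) with the union bound, we obtain for all $x\in V$ and $z\ge0$

$$\mathbf P\otimes\mathbb P_x\big(M(\mathcal X)\ge\ell+2t+z\big)\le\frac2\delta\,e^{-(t+z)^2/2\sigma_*^2}\le e^{-z^2/2\sigma_*^2}.\tag{4.3}$$

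We integrate in $z$ and use $t\ge\sigma_*\sqrt{2\log2}$. This gives

$$W\le H+(1+\sqrt{\pi/2})\,\sigma_*+2t\le H+4t .$$

Since $2/\delta=2+2H/\sigma_*$ and $4\sqrt2<6$, (1.4) follows.

To prove (1.5), let $\lambda$ be a median of $M(A)$, and let $x$ attain the maximum in the definition of $p_A$. Given $\Phi$, the walk visits a maximizer of $\Phi$ on $A$ with probability at least $p_A$. Thus $\mathbf P\otimes\mathbb P_x(M(\mathcal X)\ge\lambda)\ge p_A/2$, and (4.3) forces

$$\lambda\le\ell+2t+\sigma_*\sqrt{2\log(2/p_A)} .$$

We conclude by noting that $\mathbf EM(A)\le\lambda+\sigma_*$ and $\ell+\sigma_*+2t\le H+4t$. $\square$

**5. Theorem 1.4: Transitive graphs.** We apply Theorem 1.3 to the network on $V=A$ obtained by observing the walk at its visits to $A$. Then $\mathcal X$ is the set of vertices of $A$ visited by the simple random walk, and $\sigma_*^2=g_\Gamma$. Writing $T:=T(A)$, it suffices to show that $W=(1+o(1))\sqrt{2g_\Gamma\log T}$.

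PROOF OF THE UPPER BOUND. We have $\mu(B)\le\sqrt{2g_\Gamma\log(1+|B|)}$ for every $B$, and $\mathbb E_x|\mathcal X|\le T$. By Jensen's inequality, $W\le\sqrt{2g_\Gamma\log(1+T)}$. $\square$

PROOF OF THE LOWER BOUND. Start the walk at a point $x\in A$ from which the expected number of visits to $A$ equals $T$. By the strong Markov property, the first $k$ distinct vertices of $A$ met by the walk receive at most $kg_\Gamma$ visits in expectation. From the time a further vertex of $A$ is met, the expected number of visits to $A$ is at most $T$. Hence

$$T\le kg_\Gamma+T\,\mathbb P_x(|\mathcal X|>k).$$

With $k:=\lfloor T/\log T\rfloor$, this gives $\mathbb P_x(|\mathcal X|>k)\ge1-g_\Gamma/\log T$.

Next fix $\varepsilon\in(0,1)$. By the Cauchy–Schwarz inequality and transitivity, the transition probabilities of the simple random walk satisfy $P^n(y,z)\le P^{2\lfloor n/2\rfloor}(x,x)$. The right-hand side is summable, and $P^n(y,z)=0$ for $n<\operatorname{dist}(y,z)$. So $G(y,z)\to0$ uniformly as $\operatorname{dist}(y,z)\to\infty$. In particular there is $b<\infty$, depending only on $\Gamma$ and $\varepsilon$, such that for each $y$ at most $b$ vertices $z$ satisfy $G(y,z)>\varepsilon g_\Gamma$.

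Any set $B\subset A$ with $|B|>k$ thus contains at least $k/b$ points whose pairwise covariances are at most $\varepsilon g_\Gamma$. We compare the field at these points with independent Gaussian variables of variance $(1-\varepsilon)g_\Gamma$. The Sudakov–Fernique inequality gives

$$\mu(B)\ge(1-o(1))\sqrt{2(1-\varepsilon)g_\Gamma\log(k/b)},$$

uniformly in $B$. Therefore $W\ge(1-o(1))\sqrt{2(1-\varepsilon)g_\Gamma\log T}$, and we let $\varepsilon\to0$. $\square$

**6. Results on the two-dimensional free field.** In this section, implicit constants depend only on $l$ and, for Theorem 1.7, on $K$. We use the standard estimates

$$G(x,x)=g\log N+O(1),\qquad G(x,y)\ge c(l)>0,\qquad x,y\in V_N^l ,\tag{6.1}$$

valid for large $N$. The first is [9], Lemma 2.1. The second follows from [18], Proposition 1.6.7, and the Harnack inequality. For any $A\subset V_N^l$ they imply that $\sigma_*^2=g\log N+O(1)$ and $\mathbf EM(A)=O(\log N)$.

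6.1. *Height above an arbitrary set.*

PROOF OF THEOREM 1.5. Since $\mathbb P_x(y\in\mathcal X)=G(x,y)/G(y,y)$, (6.1) gives $1/p_A=O(\log N)$. The first inequality in (1.5) gives $H=O(\log N)$. All the error terms in (1.5) are thus $O(\sqrt{\log N\log\log N})$. It remains to note that $0\le\mathbf EM(A)-\mathbf E\max_A\Phi\le\sigma_*$. $\square$

6.2. *Number of high and low points.*

PROOF OF THEOREM 1.7. Let $Z_N$ be the cardinality in the statement and fix $\delta>0$. By Lemma 7.1(e) and (6.1), $\mathbf E^+Z_N\le N^{2(1-\eta^2)+o(1)}$. The upper bound follows from Markov's inequality.

For the lower bound, (1.1) and (1.2) give

$$H\le\max(0,\max w_N)+\mathbf EM(A_N)+12\sigma_*=O(\log N).$$

The function $\min\{1,2\operatorname{dist}(\cdot,\partial V_N)/(lN)\}$ equals $1$ on $V_N^l$ and has bounded energy, so $\operatorname{cap}(A_N)=O(1)$. By Proposition 1.6,

$$\operatorname{Ent}(\widehat{\mathbf P}|\mathbf P)=O\big((\log N)^{3/2}\big).\tag{6.2}$$

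Let $E$ be the event that at most $N^{2(1-\eta^2)-\delta}$ points $x\in V_N^l$ satisfy $\pm\Phi_x\ge2\sqrt g\,\eta\log N$. By [9], Theorem 1.3, and the symmetry of $\mathbf P$, there is $c>0$ such that $\mathbf P(E)\le e^{-c(\log N)^2}$ for large $N$. The entropy inequality then gives

$$\mathbf P^+\big(Z_N\le N^{2(1-\eta^2)-\delta}\big)=\widehat{\mathbf P}(E)\le\frac{\log2+\operatorname{Ent}(\widehat{\mathbf P}|\mathbf P)}{\log(1/\mathbf P(E))}\longrightarrow0 .\qquad\square$$

**7. Gaussian computations.** The first lemma lists the basic properties of the conditioned field. Recall that $C$ is its covariance matrix, $\rho=Lm$ and $F=-\log\mathbf P(\Omega)$.

**LEMMA 7.1.** *The following hold for every network and every wall, and also when $A$ is empty.*

(a) *If $x\notin A$, then $\rho_x=0$. If $x\in A$, then $\rho_x$ is the density of $\Phi_x$ at $w_x$ under $\mathbf P^+$. In particular $m$ is superharmonic. For $\theta\in\mathbb R^V$ and $f:=\langle\theta,\Phi\rangle$,*

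$$(LC\theta)_x=\theta_x-\rho_x\big(\mathbf E^+f-\mathbf E^+(f\,|\,\Phi_x=w_x)\big),\tag{7.1}$$

*where the last term is absent if $x\notin A$.*

(b) *$F$ and $m$ are smooth functions of $w\in\mathbb R^V$, with $\nabla F=Lm$ and $Dm=I-CL$.*

(c) *If $\theta\ge0$, then $LC\theta\le\theta$ and $0\le C\theta\le G\theta$.*

(d) *$\|m-Rw\|^2\le|V|$.*

(e) *$\mathbf P^+(|\Phi_x-m_x|\ge z)\le2e^{-z^2/2\sigma_x^2}$ for all $x\in V$ and $z\ge0$.*

PROOF. (a) Let $p_x$ be the density of $\Phi_x$ under $\mathbf P^+$. For an affine function $f$, integration by parts in the variable $\Phi_x$ gives

$$\mathbf E^+\big((L\Phi)_xf\big)=\partial_xf+\mathbb 1_{\{x\in A\}}\,p_x(w_x)\,\mathbf E^+(f\,|\,\Phi_x=w_x).\tag{7.2}$$

The choice $f=1$ identifies $\rho_x$. Subtracting $\rho_x\mathbf E^+f$ from (7.2) gives (7.1).

(b) After the substitution $\Phi=w+\varphi$, the probability of $\Omega$ is a constant multiple of

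$$e^{-\|w\|^2/2}\int_{\{\varphi\ge0\text{ on }A\}}e^{-\|\varphi\|^2/2-\langle\varphi,Lw\rangle}\,d\varphi .$$

The domain no longer depends on $w$, and both formulas follow by differentiating under the integral.

(c) The off-diagonal entries of $L$ are nonpositive, and $\Omega$ is stable under coordinatewise maxima and minima. So the density of $\mathbf P^+$ satisfies the FKG lattice condition, and $C$ has nonnegative entries by the FKG inequality [17].

The same applies to the conditional density (2.6), whose mean therefore has derivative $C^a\gamma\ge0$ in $a$. For $\theta\ge0$ it follows that $\mathbf E^+(f\,|\,\Phi_x=a)$ is nondecreasing in $a$. Then (7.1) gives $LC\theta\le\theta$, and multiplying by $G$ gives $C\theta\le G\theta$.

(d) We apply (7.2) to $f=\Phi_x-(Rw)_x$ and sum over $x$:

$$\mathbf E^+\langle L\Phi,\Phi-Rw\rangle=|V|+\sum_{x\in A}\rho_x\big(w_x-(Rw)_x\big)\le|V| .$$

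By (2.1), $\langle LRw,\Phi-Rw\rangle\ge0$ on $\Omega$. Thus $\mathbf E^+\|\Phi-Rw\|^2\le|V|$, and we conclude by Jensen's inequality.

(e) Under $\mathbf P^+$ tilted by $e^{\lambda\Phi_x}$, the field $\Phi-\lambda G(\cdot,x)$ is the free field conditioned to stay above the wall $w-\lambda G(\cdot,x)$. By (c), its variance at $x$ is at most $\sigma_x^2$. This variance is the second derivative of $\lambda\mapsto\log\mathbf E^+e^{\lambda\Phi_x}$. Hence $\mathbf E^+e^{\lambda(\Phi_x-m_x)}\le e^{\lambda^2\sigma_x^2/2}$ for all real $\lambda$, and Chernoff's bound applies. $\square$

The second lemma is the one-dimensional estimate that closes the induction in Proposition 2.1.

**LEMMA 7.2.** *Let $Y$ have a smooth positive density $p$ on a half-line $[\omega,\infty)$, and suppose that $q:=-p'/p$ has a bounded derivative satisfying $q'\ge1$. Let $\psi\ge0$ be a nondecreasing $C^1$ function such that $\mathbf E\psi(Y)\le1$ and*

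$$\psi'(a)\le6q'(a)+q(a)\,\mathbf P(Y\le a)+p(a),\qquad a\ge\omega.\tag{7.3}$$

*Then $\operatorname{Cov}(Y,\psi(Y))\le6$.*

PROOF. The density $p$ has Gaussian decay, and $q$ and $\psi$ grow at most polynomially. This justifies the integrations by parts below.

Let $a_0\ge\omega$ be the point where $p$ is maximal. Then $q(a_0)\ge0$, with equality if $a_0>\omega$. Hence $(a-a_0)q(a)\ge(a-a_0)^2$ for all $a\ge\omega$, and

$$\mathbf E(Y-a_0)^2\le\mathbf E\big((Y-a_0)q(Y)\big)=1-(a_0-\omega)p(\omega)\le1 .$$

Set $b:=a_0+1$. Then $b-\mathbf EY\le2$, and $q\ge1$ on $[b,\infty)$.

On $[a_0,\infty)$ the function $p(a)e^{(a-a_0)^2/2}$ is nonincreasing. So, given $Y\ge a_0$, the variable $Y-a_0$ is stochastically dominated by $|Z|$, where $Z$ is standard normal. Therefore

$$\beta:=\mathbf P(Y>b)\le\mathbf P(|Z|>1)<\tfrac13 .$$

Let $\xi:=(Y-b)_+$. Integrating by parts,

$$\mathbf E\,\xi\le\mathbf E(\xi q(Y))=\beta,\qquad \mathbf E(\xi^2q(Y))=2\,\mathbf E\,\xi\le2\beta .$$

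For $a\ge b$ we integrate (7.3) from $b$ to $a$. Since $q$ is increasing and $q(b)\ge1$,

$$\psi(a)\le\psi(b)+6(q(a)-q(b))+(a-b)q(a)+1\le\psi(b)+6q(a)+(a-b)q(a).$$

Moreover $\beta\psi(b)\le\mathbf E\psi(Y)\le1$. Combining these estimates,

$$\operatorname{Cov}(Y,\psi(Y))\le(b-\mathbf EY)\,\mathbf E\psi(Y)+\mathbf E(\xi\psi(Y))\le2+\beta\psi(b)+6\beta+2\beta\le3+\tfrac83<6 .\qquad\square$$

**8. Further remarks and an open problem.**

(i) Theorem 1.1 tells us when a wall pushes the interface to infinity. Consider an infinite transient graph with $\sup_xG(x,x)<\infty$, a wall on an infinite set $A$, and finite sets $A_n\uparrow A$. Let $\Omega_n$ and $R_n$ be the corresponding events and majorants. Then the laws of $\Phi_x$ under $\mathbf P(\cdot|\Omega_n)$ are tight if and only if $\sup_n(R_n(w-\Phi))_x<\infty$ almost surely.

Indeed, by Lemma 7.1(e) and (1.2), tightness is equivalent to the boundedness of $\mathbf E(R_n(w-\Phi))_x$. The variables $(R_n(w-\Phi))_x$ increase with $n$, and they have bounded variances by (1.1) and Gaussian concentration. So they are almost surely bounded exactly when their means are.

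(ii) Theorems 1.1 and 1.2 require no regularity of $w$ or of the conductances. They therefore hold for each realization of a random substrate or a random environment. Likewise, (6.2) is not specific to high points. Any property that holds for the planar free field with probability at least $1-\exp(-(\log N)^{3/2+\varepsilon})$ holds with high probability for the recentered conditioned field.

(iii) The Gaussian structure enters our argument both in Proposition 2.1 and in the interpolation (2.11). For gradient fields with a uniformly convex potential, the obstacle problem has a natural nonlinear counterpart. We do not know whether it determines the repulsion height on an arbitrary graph, even up to constants.

## REFERENCES

[1] AMELUNXEN, D., LOTZ, M., MCCOY, M. B. and TROPP, J. A. (2014). Living on the edge: phase transitions in convex programs with random data. *Inf. Inference* **3** 224–294.

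[2] BARVINOK, A. and SAMORODNITSKY, A. (2001). The distance approach to approximate combinatorial counting. *Geom. Funct. Anal.* **11** 871–899.

[3] BAUERSCHMIDT, R., BODINEAU, T. and DAGALLIER, B. (2024). Stochastic dynamics and the Polchinski equation: an introduction. *Probab. Surv.* **21** 200–290.

[4] BERTACCHI, D. and GIACOMIN, G. (2002). Enhanced interface repulsion from quenched hard-wall randomness. *Probab. Theory Related Fields* **124** 487–516.

[5] BOLTHAUSEN, E., DEUSCHEL, J.-D. and GIACOMIN, G. (2001). Entropic repulsion and the maximum of the two-dimensional harmonic crystal. *Ann. Probab.* **29** 1670–1692.

[6] BOLTHAUSEN, E., DEUSCHEL, J.-D. and ZEITOUNI, O. (1995). Entropic repulsion of the lattice free field. *Comm. Math. Phys.* **170** 417–443.

[7] CHEN, J. P. and UGURCAN, B. E. Entropic repulsion of Gaussian free field on high-dimensional Sierpinski carpet graphs. arXiv:1307.5825.

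[8] CHIARINI, A. and PASQUI, E. Hard wall repulsion for the discrete Gaussian free field in random environment on $\mathbb Z^d$, $d\ge3$. arXiv:2510.24562.

[9] DAVIAUD, O. (2006). Extremes of the discrete two-dimensional Gaussian free field. *Ann. Probab.* **34** 962–986.

[10] DEUSCHEL, J.-D. and GIACOMIN, G. (1999). Entropic repulsion for the free field: pathwise characterization in $d\ge3$. *Comm. Math. Phys.* **206** 447–462.

[11] DING, J., LEE, J. R. and PERES, Y. (2012). Cover times, blanket times, and majorizing measures. *Ann. of Math.* **175** 1409–1471.

[12] FELDHEIM, N., FELDHEIM, O. and MUIRHEAD, S. Persistence and entropic repulsion of stationary Gaussian fields with spectral singularity at the origin. arXiv:2605.20587.

[13] FELS, M., HARTUNG, L. and LOUIDOR, O. Gaussian free field on the tree subject to a hard wall I: Bounds. arXiv:2409.00541.

[14] FELS, M., LOUIDOR, O. and MA, H. Entropic repulsion for the 2D harmonic crystal: sharp asymptotics for the repulsion height. arXiv:2612.22217.

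[15] FELS, M., LOUIDOR, O. and WU, T. Second order asymptotics for the hard wall probability of the 2D harmonic crystal. arXiv:2601.13738.

[16] FÖLLMER, H. (1985). An entropy approach to the time reversal of diffusion processes. In *Stochastic Differential Systems. Lecture Notes in Control and Inform. Sci.* **69** 156–163. Springer, Berlin.

[17] KARLIN, S. and RINOTT, Y. (1980). Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions. *J. Multivariate Anal.* **10** 467–498.

[18] LAWLER, G. F. (1991). *Intersections of Random Walks.* Birkhäuser, Boston.

[19] TALAGRAND, M. (1996). Transportation cost for Gaussian and other product measures. *Geom. Funct. Anal.* **6** 587–600.
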